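\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[A short construction of helical traveling waves]{A short construction of
interacting helical traveling waves for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

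\begin{abstract}
We study traveling waves of speed $c\e|\log\e|$ for the Gross-Pitaevskii equation
in $\R^3$. D\'avila, del Pino, Medina and Rodiac proved that, for small $\e$, there
are such waves whose vortex set is close to a regular polygon of helices, with or
without a straight filament of opposite degree on the axis. We give a short,
self-contained proof of their two theorems, with the same bound $O(1/|\log\e|)$ on
the remainder. The radius of the helices is obtained from a Pohozaev identity, in
which only the leading order of each term matters. As a result no splitting into
even and odd Fourier modes is needed, and a single linear estimate in weighted
supremum norms suffices.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with traveling waves of the Gross-Pitaevskii equation
\[
i\p_t\psi+\Delta\psi+(1-|\psi|^2)\psi=0\quad\text{in }\R\times\R^3 .
\]
A function $\psi(t,x)=u(x_1,x_2,x_3-Ct)$ is a solution exactly when
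$u:\R^3\to\C$ satisfies
\begin{equation}\label{GP}
S(u):=\Delta u-iC\p_3u+(1-|u|^2)u=0\quad\text{in }\R^3 .
\end{equation}
We write $z=x_1+ix_2=re^{is}$, and we denote by $w(z)=\rho(r)e^{is}$ the standard
degree-one vortex of the planar Ginzburg-Landau equation (see the Appendix).

At small speed, the zero sets of traveling waves are expected to follow the laws of
vortex filaments in ideal fluids. Waves with a vortex ring were found by Bethuel,
Orlandi and Smets \cite{BOS}, and waves with one vortex helix by Chiron
\cite{Chiron}, in both cases by variational methods. For the time-dependent problem
with one closed filament we refer to the recent work \cite{dPJMW}. Several nearly
parallel filaments should obey the Klein-Majda-Damodaran system \cite{KMD}, which
Jerrard and Smets \cite{JS} derived from the Gross-Pitaevskii equation. Among its
explicit solutions are regular polygons of helices. D\'avila, del Pino, Medina and
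Rodiac \cite{DdPMR}, extending their work \cite{DdPMR0} on the case $C=0$, showed
that these configurations are realized by solutions of \eqref{GP}. Their two
results read as follows.

\begin{theorem}\label{th1}
Let $n\ge2$ and $c<1$. There are $\e_0,M>0$ such that, for all $0<\e<\e_0$,
equation \eqref{GP} with $C=c\e|\log\e|$ has a solution
\[
u_\e(z,x_3)=\prod_{k=1}^{n}w\big(z-d_\e e^{i\e x_3}e^{2ik\pi/n}\big)+\varphi_\e,
\qquad \|\varphi_\e\|_{L^\infty}\le\frac{M}{|\log\e|},
\]
where $d_\e=\hat d_\e/(\e\sqrt{|\log\e|})$ and
$\hat d_\e\to\sqrt{\frac{n-1}{1-c}}$ as $\e\to0$.
\end{theorem}

\begin{theorem}\label{th2}
Let $n\ge3$ and $c<1$. There are $\e_0,M>0$ such that, for all $0<\e<\e_0$,
equation \eqref{GP} with $C=c\e|\log\e|$ has a solution
\[
u_\e(z,x_3)=\overline w(z)\prod_{k=1}^{n+1}
w\big(z-d_\e e^{i\e x_3}e^{2ik\pi/(n+1)}\big)+\varphi_\e,
\qquad \|\varphi_\e\|_{L^\infty}\le\frac{M}{|\log\e|},
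\]
where $d_\e=\hat d_\e/(\e\sqrt{|\log\e|})$ and
$\hat d_\e\to\sqrt{\frac{n-2}{1-c}}$ as $\e\to0$.
\end{theorem}

Our purpose is to give a simpler proof of both theorems.

\begin{remark}\label{rem}
The proof gives slightly more. We bound $|\varphi_\e|$ pointwise by $M/|\log\e|$
times the modulus of the product, so $u_\e$ vanishes exactly on the prescribed
curves. Also, the argument applies without change to $m\ge2$ helices around an axis
of degree $\kappa\in\{-1,0,1\}$, whenever $(1-c)(m-1+2\kappa)>0$.
\end{remark}

The proof in \cite{DdPMR} is a Lyapunov-Schmidt reduction, and its main obstacle is
a mismatch of sizes. The correction to the product of vortices has order
$1/|\log\e|$, while the equation for the radius, obtained by testing against a
translation of $w$, appears at order $\e\sqrt{|\log\e|}$. To see this equation
behind the much larger nonlinear terms, the authors split the error and the
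correction into even and odd Fourier modes around each vortex. They then develop a
second linear theory for the odd part and carry the splitting through the fixed
point argument.

We avoid the mismatch by testing against $r\p_ru$, where $u$ is the exact solution
of the projected problem. All terms, linear or not, then become exact derivatives.
In the setting of Theorem \ref{th1}, the resulting Pohozaev identity on the disc
$\{|z|<1/\e,\ x_3=0\}$ says that the Lyapunov-Schmidt coefficient is a nonzero
multiple of
\[
\underbrace{\int|\p_3u|^2}_{\approx\,\pi n\hat d^2}
+\underbrace{C\int\ip{i\p_3u}{u}}_{\approx\,-\pi nc\hat d^2}
+\underbrace{\frac12\int(1-|u|^2)^2}_{\approx\,\pi n}
+\underbrace{\text{boundary term}}_{\approx\,-\pi n^2}.
\]
Each term is needed only up to $o(1)$, and the relation $(1-c)\hat d^2=n-1$ can be
read off. Two further choices shorten the rest of the argument. We write the
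solution as a gauge transform of an additive perturbation, which requires no
cut-off functions and makes the nonlinear term an explicit cubic polynomial. We
also keep the three-dimensional Laplacian, rather than the non-uniformly elliptic
planar operator to which it reduces, so that one weight serves in all regions.

Several ingredients come from earlier work. The approximation, its symmetries and
the plan of the linear estimate (compactness near the vortices, an angular barrier
for the phase away from them) are those of \cite{DdPMR0,DdPMR}. Treating the phase
multiplicatively goes back to del Pino, Kowalczyk and Musso \cite{dPKM}. The idea
of replacing reduced equations by Pohozaev identities was used for critical
exponent problems by Peng, Wang and Yan \cite{PWY}. Our identity is a helical
version of the one behind the quantization theorem of Brezis, Merle and Rivi\`ere
\cite{BMR}, and Pohozaev identities also play a role in \cite{BOS,Chiron}. No
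result of these papers is used in the proofs. Apart from textbook elliptic and
Fredholm theory, we rely only on the classical properties of $w$ stated in the
Appendix.

Section \ref{s2} sets up the problem, and Section \ref{s3} estimates the error and
the nonlinear term. In Section \ref{s4} we solve the projected problem, and in
Section \ref{s5} we choose the radius.

\section{Formulation of the problem}\label{s2}

\subsection{The approximation}
Fix $m\ge2$, $\kappa\in\{-1,0,1\}$ and $c\in\R$ with $(1-c)(m-1+2\kappa)>0$, and set
\[
n:=m+\kappa,\qquad d_*:=\sqrt{\frac{m-1+2\kappa}{1-c}},\qquad L:=|\log\e|,\qquad
C:=c\e L,\qquad d:=\frac{\hat d}{\e\sqrt L},
\]
with $\hat d\in[d_*/2,2d_*]$. Theorem \ref{th1} is the case $\kappa=0$ and Theorem
\ref{th2} is the case $\kappa=-1$. Throughout, $\e$ is small, $K$ denotes positive
constants that depend only on $m,\kappa,c$, and all limits as $\e\to0$ are uniform
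in $\hat d$. The operators $\nabla$ and $\Delta$ act in $\R^3$, the dot product of
complex vectors is bilinear, and $\ip{a}{b}:=\RE(a\overline b)$.

For $j=1,\dots,m$ let
\[
\xi_j(x_3):=de^{i\e x_3}e^{2ij\pi/m},\qquad w_j:=w(z-\xi_j(x_3)).
\]
If $\kappa\ne0$ we add the index $j=0$, with $\xi_0:=0$, and with $w_0:=w(z)$ for
$\kappa=1$ and $w_0:=\overline w(z)$ for $\kappa=-1$. The approximation and the
weight are
\[
U:=\prod_jw_j,\qquad \ell:=\min\Big\{1+\min_jr_j,\ \frac1\e\Big\},\qquad
\text{where } r_j:=|z-\xi_j(x_3)|.
\]
Since $|\xi_j'|\le\e d\le KL^{-1/2}$, we have $|\nabla\ell|\le2$. The filaments are
well separated:
\begin{equation}\label{sep}
\max\{r_j,r_k\}\ge(|z|+d)/K\qquad\text{for }j\ne k .
\end{equation}
From \eqref{wdecay} we get
\begin{equation}\label{Ubounds}
\tfrac1K\min\{1,\min_jr_j\}\le|U|\le1,\qquad
\ell\,|\nabla U|+\ell^2(1-|U|^2)+\ell^3\big|\nabla|U|^2\big|\le K .
\end{equation}
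Finally, as $\e\to0$,
\begin{equation}\label{Ulim}
U(d+z,x_3)\to w(z),\qquad \p_dU(d+z,x_3)\to-w_{x_1}(z),\qquad
U(z,x_3)\to-w_0(z)\ \text{ if }\kappa\ne0,
\end{equation}
in $C^1_{\rm loc}(\R^3)$. The constant phases in these limits come from the
identity $\prod_{j=1}^m(z-\xi_j(0))=z^m-d^m$.

\subsection{Symmetries}

\begin{definition}
A function $u:\R^3\to\C$ is \emph{symmetric} if, for all $\tau\in\R$,
\begin{gather*}
u(e^{i\e\tau}z,x_3+\tau)=e^{in\e\tau}u(z,x_3),\qquad
u(e^{2i\pi/m}z,x_3)=e^{2in\pi/m}u(z,x_3),\\
u(\overline z,-x_3)=\overline{u(z,x_3)} .
\end{gather*}
\end{definition}

We call these the screw, rotation and reflection symmetries. They do not involve
$d$, they are preserved by $S$, and $U$ has all three. A symmetric function is
$2\pi/\e$-periodic in $x_3$ and is real at the point $(z,x_3)=(d,0)$. If
$\kappa\neq0$ it vanishes on the axis, because $e^{2in\pi/m}\ne1$. Differentiating
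in $\tau$ gives
\begin{equation}\label{screw}
\p_3u=\e(in-\p_s)u .
\end{equation}

\subsection{The form of the perturbation}
To an unknown $\phi:\R^3\to\C$ we associate
\[
\alpha:=\ip{\phi}{U},\qquad \beta:=\ip{\phi}{iU},\qquad
\eta:=\phi-i\beta U=\alpha U+(1-|U|^2)\phi,
\]
all of which are $\R$-linear in $\phi$. We look for a solution of the form
\begin{equation}\label{ansatz}
u=e^{i\beta}(U+\eta).
\end{equation}
To first order $u$ equals $U+\phi$. The phase $\beta$ will merely be bounded, while
$\eta$ will decay away from the filaments. If $\phi$ is symmetric, so is $u$. Let
$E:=S(U)$ and
\[
S'(U)\phi=\Delta\phi-iC\p_3\phi+(1-|U|^2)\phi-2\ip{\phi}{U}U .
\]

\begin{lemma}\label{form}
For $u$ as in \eqref{ansatz} we have $e^{-i\beta}S(u)=E+\cL\phi+N(\phi)$, where
\begin{align*}
\cL\phi&:=S'(U)\phi-i\beta E,\\
N(\phi)&:=(i\Delta\beta+C\p_3\beta)\eta+2i\nabla\beta\cdot\nabla\eta
-2\ip{\eta}{U}\eta-(|\nabla\beta|^2+|\eta|^2)(U+\eta).
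\end{align*}
Both $\cL$ and $N$ preserve symmetric functions.
\end{lemma}

\begin{proof}
For any function $V$,
\[
e^{-i\beta}S(e^{i\beta}V)=S(V)+(i\Delta\beta+C\p_3\beta-|\nabla\beta|^2)V
+2i\nabla\beta\cdot\nabla V .
\]
Take $V=U+\eta$ and use $S(V)=E+S'(U)\eta-2\ip{\eta}{U}\eta-|\eta|^2(U+\eta)$. The
terms of degree two and three in $\phi$ form $N(\phi)$. The linear terms are
$S'(U)\eta$ and
\[
(i\Delta\beta+C\p_3\beta)U+2i\nabla\beta\cdot\nabla U=S'(U)(i\beta U)-i\beta E,
\]
and their sum is $\cL\phi$. For the last assertion, note that $\beta$ is invariant
under screw motions and rotation, and odd under the reflection.
\end{proof}

\section{Error estimates}\label{s3}

We measure right-hand sides and unknowns by
\begin{gather*}
\|h\|_{**}:=\sup_{\R^3}\big(\ell^{3/2}|h|+\ell^2|\ip{h}{iU}|\big),\\
\|\phi\|_*:=\sup_{\R^3}\big(|\phi|+\ell|\nabla\phi|
+\ell^{3/2}(|\alpha|+|\nabla\alpha|)\big),\qquad
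\|\phi\|:=\|\phi\|_*+\sup_{\R^3}\ell|\Delta\phi| .
\end{gather*}
By \eqref{Ubounds} and the second expression for $\eta$,
\begin{equation}\label{betaeta}
|\beta|+\ell|\nabla\beta|+\ell^{3/2}(|\eta|+|\nabla\eta|)\le K\|\phi\|_* .
\end{equation}

\subsection{Size of the error}

\begin{proposition}\label{error}
We have $\|E\|_{**}\le K/L$.
\end{proposition}

\begin{proof}
Each $w_j$ solves the planar equation in $z$, so
\[
E=\sum_j(\p_3^2w_j-iC\p_3w_j)\prod_{k\ne j}w_k
+\sum_{j\ne k}\nabla w_j\cdot\nabla w_k\prod_{l\ne j,k}w_l
+\Big(1-|U|^2-\sum_j(1-|w_j|^2)\Big)U .
\]
By \eqref{wdecay}, $|\p_3w_j|\le K\e d\,\ell^{-1}$ and
$|\p_3^2w_j|\le K(\e^2d^2\ell^{-2}+\e^2d\,\ell^{-1})$. Here $\e^2d^2\le K/L$ and
$\e^2Ld\le K/d$. The last term of $E$ is at most
$\sum_{j\ne k}(1-|w_j|^2)(1-|w_k|^2)$ in modulus, so by \eqref{sep} the last two
terms are $O(d^{-1}\ell^{-1})$. Since $\ell^{1/2}/d\le K(\e L)^{1/2}\le K/L$, we
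obtain
\[
|E|\le K\big(L^{-1}\ell^{-2}+d^{-1}\ell^{-1}\big)\le KL^{-1}\ell^{-3/2}.
\]

It remains to bound $\ip{E}{iU}$ where $\ell\ge2$. There we write locally
$U=|U|e^{i\Theta}$ with $\Theta=\sum_j\arg w_j$, and we have
\[
\ip{E}{iU}=|U|^2\Delta\Theta+\nabla|U|^2\cdot\nabla\Theta-\tfrac C2\p_3|U|^2 .
\]
The last term is $O(\e L\ell^{-3})$. The product $\nabla|w_j|^2\cdot\nabla\arg w_k$
is $O(d^{-1}\ell^{-3})$ for $j\ne k$, by \eqref{sep}. For $j=k$ it is
$O(\e^2d^2\ell^{-4})$, because the horizontal gradients are orthogonal. Finally,
$\Theta=\kappa s+\arg(z^m-q)$ with $q=d^me^{im\e x_3}$. This function is harmonic
in $z$, and therefore
\[
|\Delta\Theta|\le\big|\p_3^2\log(z^m-q)\big|
=\frac{m^2\e^2d^m|z|^m}{r_1^2\cdots r_m^2}
\le\frac{K\e^2d^m|z|^m}{\ell^2(|z|+d)^{2m-2}}\le\frac{K\e^2d^2}{\ell^2},
\]
where we used \eqref{sep} and $m\ge2$. Hence $|\ip{E}{iU}|\le KL^{-1}\ell^{-2}$.
\end{proof}

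\subsection{Size of the nonlinear term}

\begin{lemma}\label{nonlin}
If $\|\phi\|,\|\tilde\phi\|\le1$, then
$\|N(\phi)-N(\tilde\phi)\|_{**}\le K(\|\phi\|+\|\tilde\phi\|)\|\phi-\tilde\phi\|$.
\end{lemma}

\begin{proof}
We have $|\Delta U|=|E+iC\p_3U-(1-|U|^2)U|\le K/\ell$, and so
$\ell|\Delta\beta|\le K\|\phi\|$. Together with \eqref{betaeta}, this shows that
each term of $N$ comes from a bilinear or trilinear expression bounded by
$K\ell^{-2}$ times the product of the norms of its arguments. It remains to note
that $\|h\|_{**}\le2\sup\ell^2|h|$.
\end{proof}

\section{A projected problem}\label{s4}

Let $Y$ be the real Banach space of symmetric functions in $L^\infty(\R^3)$, and
let $X:=\{\phi\in Y:\Delta\phi\in Y\}$. These spaces do not depend on $d$, and $X$
embeds in $C^{1,1/2}(\R^3)$. For fixed $\e$ we have $1\le\ell\le1/\e$, so
$\|\cdot\|_{**}$ and $\|\cdot\|$ are equivalent to the natural norms of $Y$ and
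$X$. Define
\[
Z:=(1-|U|^2)\,\p_dU\in Y,\qquad\text{so that}\quad |Z|\le K\ell^{-3}.
\]
In place of an orthogonality condition, we require the solution to vanish on the
helices.

\begin{proposition}\label{linear}
For every $h\in Y$ there is a unique pair $(\phi,\lambda)\in X\times\R$ such that
\begin{equation}\label{lin}
\cL\phi=h+\lambda Z,\qquad\phi(d,0)=0 .
\end{equation}
It satisfies $\|\phi\|+|\lambda|\le K\|h\|_{**}$.
\end{proposition}

\subsection{An a priori estimate away from the filaments}
The parameter $\mu$ in the next lemma is included only to compute a Fredholm index.

\begin{lemma}\label{outer}
There is $R>0$ such that, for all small $\e$, all $\mu\ge0$ and all $\phi\in X$,
\[
\|\phi\|_*\le K\big(\|\cL\phi-\mu\phi\|_{**}+\|\phi\|_{C^1(\{\ell\le2R\})}\big).
\]
\end{lemma}

\begin{proof}
Let $R\ge8$ be so large that $|U|\ge1/2$ in $\{\ell\ge R\}$, and let $\e<1/(2R)$.
Within this proof $K$ does not depend on $R$. We may assume $\phi\ne0$. Set
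\[
h:=\cL\phi-\mu\phi,\qquad \Lambda:=\|h\|_{**}+(R^{-1/2}+\e^{1/2}L)\|\phi\|_*>0 .
\]

\emph{Step 1: two scalar equations.} In $\{\ell\ge R\}$ write $\phi=U\psi$ with
$\psi=a+ib$. Then $a=\alpha/|U|^2$ and $b=\beta/|U|^2$, so
\[
\ell^{3/2}(|a|+|\nabla a|)+|b|+\ell|\nabla b|\le K\|\phi\|_* .
\]
A direct computation gives $h/U=\Delta\psi-\mu\psi-2a+Q$, where
\[
Q=2\frac{\nabla U}{U}\cdot\nabla\psi-iC\p_3\psi+2(1-|U|^2)a
+\frac EU\big(a+i(1-|U|^2)b\big).
\]
The real part of $\nabla U/U$ is $O(\ell^{-3})$, its imaginary part is
$O(\ell^{-1})$, and $E=O(\ell^{-3/2})$. Hence
\[
|\RE Q|\le K(\ell^{-2}+|C|\ell^{-1})\|\phi\|_*,\qquad
|\IM Q|\le K(\ell^{-5/2}+|C|\ell^{-3/2})\|\phi\|_* .
\]
Since $|C|\ell^{1/2}\le K\e^{1/2}L$, there is a constant $K_1$ such that
\begin{equation}\label{ab}
|\Delta a-(2+\mu)a|\le K_1\Lambda\ell^{-3/2},\qquad
|\Delta b-\mu b|\le K_1\Lambda\ell^{-2}\qquad\text{in }\{\ell\ge R\}.
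\end{equation}

\emph{Step 2: a bound for $b$.} The function $b$ is invariant under screw motions
and rotation, and odd under the reflection. It is therefore enough to bound it in
\[
\Omega:=\{\ell>R,\ 0<\sigma<\pi/m\},\qquad \sigma:=\arg(ze^{-i\e x_3}),
\]
and $b=0$ on the part of $\p\Omega$ where $\ell>R$. In $\Omega$ define
\[
\theta:=\arg(ze^{-i\e x_3}-d)\in(0,\pi),\qquad
\cB:=2\pi^2-\theta^2-\sigma^2\in[0,2\pi^2].
\]
We have $\Delta\sigma=0$, $|\nabla\sigma|^2=|z|^{-2}+\e^2$,
$|\nabla\theta|^2\ge r_m^{-2}$ and
\[
|\Delta\theta|\le\big|\p_3^2\log(z-\xi_m)\big|
\le\frac{\e^2d}{r_m}+\frac{\e^2d^2}{r_m^2}\le2\e d\,(\e^2+r_m^{-2}).
\]
Since $\e d\to0$ and $\xi_m$ is the helix closest to the points of $\Omega$,
\[
-\Delta\cB=2|\nabla\theta|^2+2|\nabla\sigma|^2+2\theta\Delta\theta
\ge r_m^{-2}+|z|^{-2}+\e^2\ge\ell^{-2}.
\]
For $0<4\delta<K_1\Lambda\e^2$ consider
\[
f:=\pm b-\sup_{\{\ell=R\}}|b|-2K_1\Lambda\cB-\delta|z|^2 .
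\]
By \eqref{ab}, $\Delta f-\mu f\ge K_1\Lambda\e^2-4\delta>0$ in $\Omega$, so $f$ has
no positive interior maximum. Moreover $f$ is invariant under screw motions, tends
to $-\infty$ as $|z|\to\infty$, and has nonpositive upper limit at $\p\Omega$. Thus
$f\le0$. Letting $\delta\to0$, we get
\begin{equation}\label{bsup}
|b|\le K\Lambda+\sup_{\{\ell=R\}}|b|\qquad\text{in }\{\ell\ge R\}.
\end{equation}

\emph{Step 3: local estimates.} For every $\nu\ge0$ and $p>0$,
\begin{equation}\label{grad}
|\nabla f(x)|\le K\Big(p^{-1}\sup_{B_p(x)}|f|+p\sup_{B_p(x)}|\Delta f-\nu f|\Big).
\end{equation}
For $\nu=0$ this is the usual interior gradient estimate, valid in every dimension.
The general case follows by the familiar device of applying it to
$f(x)\cos(\sqrt\nu\,x_4)$ in $\R^4$.

Let $\ell(x)\ge2R$ and $p:=\ell(x)/4$. In $B_p(x)$ we have $R\le2p\le\ell\le6p$, so
\eqref{ab}, \eqref{bsup} and \eqref{grad} give
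\[
|b(x)|+\ell(x)|\nabla b(x)|\le K\Lambda+K\sup_{\{\ell=R\}}|b| .
\]
The function $y\mapsto|y-x|^2+3$ is a supersolution for $\Delta-2-\mu$. Hence the
maximum principle and \eqref{ab} yield
\[
|a(y)|\le K_1\Lambda p^{-3/2}+\frac{|y-x|^2+3}{p^2}\sup_{B_p(x)}|a|
\qquad\text{for }y\in B_p(x).
\]
In $B_1(x)$ the last term is at most $Kp^{-7/2}\|\phi\|_*\le K\Lambda p^{-3/2}$.
Applying \eqref{grad} in $B_1(x)$, we find
$|a(x)|+|\nabla a(x)|\le K\Lambda\ell(x)^{-3/2}$.

Returning to $\phi=U\psi$ and $\alpha=|U|^2a$, we have shown that
\[
\|\phi\|_*\le K\Lambda+KR^{3/2}\|\phi\|_{C^1(\{\ell\le2R\})}.
\]
We now fix $R$ large and take $\e$ small, so that the multiple of $\|\phi\|_*$ in
$K\Lambda$ is absorbed by the left-hand side.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}

\emph{Step 1: the estimate.} It suffices to prove
$\|\phi\|_*+|\lambda|\le K\|h\|_{**}$, since the equation then bounds
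$\ell|\Delta\phi|$. If this fails, there are sequences $\e\to0$ and $\hat d$, and
solutions of \eqref{lin}, with
\[
\|\phi\|_*+|\lambda|=1,\qquad\|h\|_{**}\to0 .
\]
The functions $\phi$ and $\Delta\phi$ are uniformly bounded. Along a subsequence,
$\lambda\to\lambda_0$ and $\phi(d+z,x_3)\to\Phi$ in $C^1_{\rm loc}(\R^3)$. By
\eqref{screw} and $\e d\to0$, the limit $\Phi$ is independent of $x_3$. It satisfies
\[
|\Phi|+(1+|z|)|\nabla\Phi|\le1,\qquad\Phi(0)=0,\qquad
\Phi(\overline z)=\overline{\Phi(z)},
\]
and, by \eqref{Ulim} and Proposition \ref{error},
\[
\cL_0\Phi=-\lambda_0(1-|w|^2)w_{x_1}\quad\text{in }\R^2,
\]
where $\cL_0$ is the operator \eqref{L0}. We test this equation against $w_{x_1}$,
which solves $\cL_0w_{x_1}=0$, on a disc of radius $p\to\infty$. The boundary terms
are $O(1/p)$, so $\lambda_0=0$. Lemma \ref{kernel} now gives
$\Phi=c_0iw+c_1w_{x_1}+c_2w_{x_2}$ with real coefficients. From
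$0=\Phi(0)=\rho'(0)(c_1+ic_2)$ we get $c_1=c_2=0$, and the reflection symmetry
forces $c_0=0$. Thus $\Phi=0$.

If $\kappa\ne0$, we also take a limit of $\phi(z,x_3)$. It is bounded, independent
of $x_3$ and symmetric under the reflection, and it vanishes at $z=0$. By
\eqref{Ulim} and $\lambda_0=0$, this limit (if $\kappa=1$) or its conjugate (if
$\kappa=-1$) lies in the kernel of $\cL_0$. So it is zero as well.

By symmetry, it follows that $\|\phi\|_{C^1(\{\ell\le2R\})}\to0$. Lemma \ref{outer}
with $\mu=0$ then gives $\|\phi\|_*\to0$. Since also $\lambda\to0$, this is a
contradiction.

\emph{Step 2: existence.} Fix $\e$ and $d$. The set $\{\ell\le2R\}$ is compact
modulo the period in $x_3$, so the restriction map $X\to C^1(\{\ell\le2R\})$ is
compact. Also, $\cL-\Delta$ is a first-order operator with bounded coefficients.
Lemma \ref{outer} therefore shows that, for every $\mu\ge0$, the operator
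$\cL-\mu:X\to Y$ has finite-dimensional kernel and closed range. The index of such
semi-Fredholm operators is locally constant \cite[Theorem IV.5.17]{Kato}, so it does
not depend on $\mu$. For large $\mu$ the operator $\cL-\mu$ is invertible by a
Neumann series, because $(\Delta-\mu)^{-1}$ maps $Y$ onto $X$ and has norm
$O(\mu^{-1/2})$ from $L^\infty$ to $C^1$. Hence $\cL$ is Fredholm of index zero, and
so is
\[
A:X\times\R\to Y\times\R,\qquad A(\phi,\lambda):=(\cL\phi-\lambda Z,\ \phi(d,0)).
\]
By Step 1, $A$ is injective. It is therefore invertible.\qed

\subsection{The nonlinear projected problem}

\begin{proposition}\label{proj}
For small $\e$ and every $\hat d\in[d_*/2,2d_*]$ there are a symmetric function
$u\in C^2(\R^3)$ of the form \eqref{ansatz} and a real number $\lambda$, which
depends continuously on $\hat d$, such that
\begin{gather}
S(u)=\lambda e^{i\beta}Z,\label{eqproj}\\
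|\beta|+\ell|\nabla(u-U)|+\ell^{3/2}\big||u|^2-|U|^2\big|\le\frac KL,\qquad
|u-U|\le\frac KL|U| .\label{close}
\end{gather}
\end{proposition}

\begin{proof}
Let $Th$ denote the function $\phi$ given by Proposition \ref{linear}. By Lemma
\ref{form}, equation \eqref{eqproj} holds for $\phi=Th$ as soon as
\[
h=F_d(h):=-E-N(Th).
\]
By Propositions \ref{error} and \ref{linear} and Lemma \ref{nonlin}, there is
$\delta>0$, independent of $\e$ and $d$, such that $F_d$ maps the ball
$\{\|h\|_{**}\le\delta\}$ of $Y$ into itself with Lipschitz constant $1/2$. Its
fixed point $h_d$ satisfies $\|h_d\|_{**}\le2\|E\|_{**}\le K/L$, so
$\|\phi\|\le K/L$. Schauder estimates applied to \eqref{eqproj} give $u\in C^2$.

The first bound in \eqref{close} follows from \eqref{Ubounds} and \eqref{betaeta},
and so does $|u-U|\le K/L$. By symmetry and $\phi(d,0)=0$, the function $\phi$
vanishes on all the filaments, and hence so does $u-U$. Thus
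$|u-U|\le KL^{-1}\min\{1,\min_jr_j\}\le KL^{-1}|U|$.

For the continuity, fix $\e$ and let $d'\to d$. The operator $A$, and hence
$A^{-1}$, is continuous in $d$ for the operator norm, so $F_{d'}\to F_d$ uniformly
on bounded subsets of $Y$. The norms $\|\cdot\|_{**}$ attached to $d'$ and to $d$
agree up to a factor tending to $1$. Hence $h_{d'}$ lies in the ball on which $F_d$
is a contraction, and
$\|h_{d'}-h_d\|_{**}\le2\|F_{d'}(h_{d'})-F_d(h_{d'})\|_{**}\to0$. It follows that
$(\phi,\lambda)=A^{-1}(h_d,0)$ is continuous in $d$.
\end{proof}

\section{Solving the reduced problem: proofs of Theorems \ref{th1} and
\ref{th2}}\label{s5}

In this section $u$ and $\lambda$ are given by Proposition \ref{proj}, and all
functions are evaluated on the plane $x_3=0$. Let
\[
D:=\{|z|<1/\e\},\qquad
G:=|\p_3u|^2+C\ip{i\p_3u}{u}+\tfrac12(1-|u|^2)^2 .
\]

\begin{lemma}\label{poho}
We have
\begin{equation}\label{P}
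\int_D\ip{S(u)}{r\p_ru}=\int_DG
+\frac12\int_0^{2\pi}\big(r^2|\p_ru|^2-|\p_su|^2-r^2G\big)\Big|_{r=1/\e}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{screw}, $\p_3$ acts on $u$ and $\p_3u$ as $\e(in-\p_s)$. This operator is
skew-adjoint on each circle and commutes with $\p_r$. Integrating by parts in $s$,
we obtain
\[
2r^2\int_0^{2\pi}\ip{S(u)}{\p_ru}\,ds
=\frac{d}{dr}\int_0^{2\pi}\big(r^2|\p_ru|^2-|\p_su|^2\big)\,ds
-r^2\frac{d}{dr}\int_0^{2\pi}G\,ds .
\]
Integration over $0<r<1/\e$ gives \eqref{P}.
\end{proof}

\begin{proposition}\label{reduced}
Let $\gamma:=\int_{\R^2}(1-|w|^2)|w_{x_1}|^2>0$. As $\e\to0$,
\[
\gamma\lambda d=\pi(1-c)\big(d_*^2-\hat d^2\big)+o(1).
\]
\end{proposition}

\begin{proof}
We evaluate the terms of \eqref{P} one at a time. In $\overline D$ the weight $\ell$
is comparable to $1+\min_jr_j$, and \eqref{Ubounds} and \eqref{close} give
\begin{equation}\label{ub}
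|\nabla u|\le K\ell^{-1},\qquad\big|1-|u|^2\big|\le K\ell^{-3/2},\qquad
\frac{|\nabla u|}{|u|}\le\frac{K}{\min_jr_j}.
\end{equation}
When we use dominated convergence, we first divide $D$ into the regions closest to
each $\xi_j$ and center each region at its vortex. The regions $j=1,\dots,m$
contribute equally, and the limits are given by \eqref{Ulim} and \eqref{close}.

\emph{The left-hand side.} By \eqref{eqproj} it equals
$\lambda d\int_D\ip{e^{i\beta}Z}{\frac rd\p_ru}$. Since $r\le Kd\ell$ in $D$, the
integrand is $O(\ell^{-3})$. It converges to $-(1-|w|^2)|w_{x_1}|^2$ around
$\xi_m=d$, and to $0$ around the origin if $\kappa\ne0$. So the left-hand side of
\eqref{P} is $\lambda d\,(-m\gamma+o(1))$.

\emph{The potential term.} By \eqref{ub}, dominated convergence and \eqref{wint},
\[
\frac12\int_D(1-|u|^2)^2=\pi(m+\kappa^2)+o(1).
\]

\emph{The kinetic term.} We may replace $u$ by $U$, because
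$\int_D|\p_3(u-U)|^2\le KL^{-2}\int_D\ell^{-2}\le K/L$. We have
$|\p_3U|\le K\e d\sum_{j=1}^m(1+r_j)^{-1}$. Hence the part of $D$ outside the
disjoint discs $\{r_j<d/m\}$, $1\le j\le m$, contributes
$O(\e^2d^2|\log(\e d)|)=o(1)$. In the disc $\{r_m<d/m\}$ we have
$|\p_3U|=\e d\,|w_{x_2}(z-d)|+O(\e)$, and the remainder has $L^2$ norm
$O(\e d)=o(1)$ there. By \eqref{wint} and symmetry,
\[
\int_D|\p_3u|^2=\pi m\,\e^2d^2\log d+o(1)=\pi m\hat d^2+o(1).
\]

\emph{The momentum term.} By \eqref{screw}, $\ip{i\p_3u}{u}=|u|^2P$ with
$P:=\e(\p_s\arg u-n)$, and $|P|\le|\nabla u|/|u|$. Since $|u-U|\le|U|/2$, the degree
of $u$ on the circle of radius $r$ is that of $U$, namely $\kappa$ for $0<r<d$ and
$n$ for $r>d$. Thus $\int_0^{2\pi}P\,ds$ equals $-2\pi m\e$ for $r<d$ and $0$ for
$r>d$. By \eqref{ub}, $\int_D|1-|u|^2|\,|P|\le K$. Therefore
\[
C\int_D\ip{i\p_3u}{u}=-\pi mC\e d^2+O(|C|)=-\pi mc\hat d^2+o(1).
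\]

\emph{The boundary term.} Since $\e d\to0$, \eqref{close} shows that
$u(z/\e,0)\to e^{ins}$ in $C^1$ near the unit circle. So on $\p D$ we have
$r\p_ru\to0$, $|\p_su|\to n$ and $r\p_3u=(in-\p_s)u\to0$ uniformly. By \eqref{ub},
$r^2(1-|u|^2)^2=O(\e)$ there, and
\[
r^2C\int_0^{2\pi}|u|^2P\,ds=r^2C\int_0^{2\pi}(|u|^2-1)P\,ds=O(\e^{3/2}L).
\]
The boundary term in \eqref{P} is therefore $-\pi n^2+o(1)$.

Adding up and recalling that $n=m+\kappa$, we find
\begin{align*}
\lambda d\,(-m\gamma+o(1))
&=\pi\big(m(1-c)\hat d^2+m+\kappa^2-(m+\kappa)^2\big)+o(1)\\
&=\pi m(1-c)\big(\hat d^2-d_*^2\big)+o(1),
\end{align*}
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
By Proposition \ref{reduced}, for small $\e$ the continuous function
$\hat d\mapsto\lambda$ has opposite signs at $d_*/2$ and $2d_*$. It thus vanishes at
some $\hat d_\e$, and the same proposition shows that $\hat d_\e\to d_*$. By
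\eqref{eqproj}, the corresponding function $u_\e$ solves \eqref{GP}. By
\eqref{close}, $\varphi_\e:=u_\e-U$ satisfies $|\varphi_\e|\le K|U|/L\le K/L$. The
choice $(m,\kappa)=(n,0)$ gives Theorem \ref{th1}, and the choice
$(m,\kappa)=(n+1,-1)$ gives Theorem \ref{th2}. Remark \ref{rem} is proved as well.
\end{proof}

\appendix
\section{The standard vortex and its linearized operator}

The function $w=\rho(r)e^{is}$ is a smooth solution of $\Delta w+(1-|w|^2)w=0$ in
$\R^2$. Its profile is determined by
\[
\rho''+\frac{\rho'}r-\frac\rho{r^2}+(1-\rho^2)\rho=0,\qquad
\rho(0)=0,\qquad\rho(\infty)=1,\qquad\rho\ge0 .
\]
By \cite{CEQ,HH}, $\rho$ is increasing and $\rho'(0)>0$, while $1-\rho=O(r^{-2})$
and $\rho'=O(r^{-3})$ at infinity. Using the equation to bound $\rho''$, we deduce
\begin{equation}\label{wdecay}
\begin{gathered}
\tfrac1K\min\{1,r\}\le|w|\le1,\\
(1+r)|\nabla w|+(1+r)^2\big(|D^2w|+1-|w|^2\big)+(1+r)^3\big|\nabla|w|^2\big|\le K .
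\end{gathered}
\end{equation}
We also use
\begin{equation}\label{wint}
\int_{\R^2}(1-|w|^2)^2=2\pi,\qquad
\int_{|z|<p}|w_{x_2}|^2=\pi\log p+O(1)\quad\text{as }p\to\infty .
\end{equation}
The first identity follows on multiplying the equation for $\rho$ by $r^2\rho'$ and
integrating. The second follows from
$|w_{x_2}|^2=\rho'^2\sin^2s+r^{-2}\rho^2\cos^2s$.

The linearization of the planar equation at $w$ is
\begin{equation}\label{L0}
\cL_0\Phi:=\Delta\Phi+(1-|w|^2)\Phi-2\ip{\Phi}{w}w .
\end{equation}
Its nondegeneracy is proved in the book of Pacard and Rivi\`ere
\cite[Theorem 3.2]{PR}; see also the introduction of \cite{dPJM}.

\begin{lemma}\label{kernel}
Every solution $\Phi\in L^\infty(\R^2)$ of $\cL_0\Phi=0$ is a real linear
combination of $iw$, $w_{x_1}$ and $w_{x_2}$.
\end{lemma}

\end{document}
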